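\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{D}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dmod}{\mathsf{\Lambda}^{\ast\mathsf{mod}}}
\newcommand{\dmet}{\mathsf{\Lambda}^{\ast\mathsf{met}}}
\newcommand{\modp}[1]{\mathsf{\Lambda}^{\mathsf{mod}}_{#1}}
\newcommand{\eps}{\varepsilon}
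\DeclareMathOperator{\dom}{dom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Completeness of the modular Gromov-Hausdorff propinquities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Latr\'emoli\`ere's modular propinquity, defined by paths of bridges, is complete on its original class of metrized quantum vector bundles, and that the quantum propinquity is complete as well. On the larger class for which the dual modular propinquity was introduced, the two modular metrics agree up to a factor $2$ and, contrary to the published completeness theorem, neither is complete. We identify their common completion and characterize the Cauchy sequences which converge within the class. We also determine the completion for metrical quantum vector bundles. The functions governing the Leibniz inequalities need not be continuous.
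\end{abstract}
\maketitle

\section{Introduction}

A metrized quantum vector bundle is a Hilbert module over a quantum compact metric space, together with a D-norm, which has a compact unit ball and stands in for a connection. Latr\'emoli\`ere has defined two analogues of the Gromov-Hausdorff distance for such modules. The modular propinquity \cite{Lmod} is computed along finite paths of bridges, which are the objects one builds in examples. The dual modular propinquity \cite{Ldm} is computed from tunnels, the counterparts of isometric embeddings into a common space, and it underlies the spectral propinquity \cite{Lspec}. A complete metric allows new bundles to be constructed as limits, and this was the reason for passing from the first metric to the second.

Both constructions have predecessors for the base spaces, which refine Rieffel's distance \cite{R00}. The quantum propinquity \cite{Lq} uses bridges. The dual propinquity \cite{Ld,Ltri,Lcpt} uses tunnels, and is complete. It is recorded in \cite{Ldm} that completeness is unknown for the quantum and the modular propinquity, and a negative answer is expected there for the latter. The main result of that paper, \cite[Theorem 5.3]{Ldm}, states that the dual modular propinquity is complete when the functions in the Leibniz inequalities are continuous. It concerns a class $\V$, obtained from the class $\V_G$ of \cite{Lmod} by dropping the Leibniz inequality for the module action. To our knowledge these results have not been improved since; see for instance the account in \cite{L26}.

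We settle these completeness questions, and the answers are the reverse of the expected ones. The modular propinquity is complete on $\V_G$ (Theorem (\ref{original-thm})), and the quantum propinquity is complete (Corollary (\ref{quantum-cor})). On the other hand, the dual modular propinquity is \emph{not} complete on $\V$: there is a counterexample over the two-point space (Example (\ref{counter-ex})). The correct statement is obtained by asking that the domain of the D-norm generate the module, instead of being dense in it. The resulting class $\W$ is the completion of $\V$ (Theorem (\ref{complete-thm})), and we say exactly which Cauchy sequences have their limit in $\V$. The same correction applies to the metrical propinquity, whose completeness does hold for modules which are Hilbert spaces, the case of spectral triples. None of our results needs a continuity assumption.

The results on bridges rest on two ways of turning tunnels into bridges. First, every tunnel gives a path of two bridges, and on $\V$ as well as on $\W$ we obtain
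\begin{equation*}
\tfrac12\,\dmod\leq\modp{}\leq 2\,\dmod ,
\end{equation*}
where the constant $\frac12$ is optimal. The middle term of this path need not lie in a smaller class such as $\V_G$. So, second, we show that convergence for tunnels is always witnessed by single bridges. Hence bridges and tunnels define the same Cauchy sequences on \emph{every} class of bundles. An example shows that, in general, this second statement admits no uniform modulus. Two quantitative points remain unresolved. We only locate the best upper constant above, taken over all Leibniz inequalities, in the interval $[1,2]$, and we do not know whether the two metrics are bi-Lipschitz equivalent on $\V_G$.

Several of our tools are adapted from Latr\'emoli\`ere's work: limits built from compatible sequences \cite{Ld,Ldm}, the gluing of tunnels \cite{Ltri,Ldm}, and the tunnel associated with a bridge \cite{Lq,Ldm}. We give full proofs, since we work on a larger class and some statements change. Our single bridges use averages of projections along a filtration, a standard way of producing quasicentral approximate units in the sense of \cite{Arv}.

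We first set up the framework, then extend the dual modular propinquity to $\W$ and compare it with the modular propinquity. Completeness follows, and we end with metrical bundles. Results of \cite{Ldm} are numbered as in its arXiv version.

\section{Metrized Quantum Vector Bundles, Tunnels and Bridges}

\begin{notation}
For a unital C*-algebra $\A$, we write $\St(\A)$ for the state space, $\sa(\A)$ for the self-adjoint part, and $\Re a$, $\Im a$ for the real and imaginary parts of $a\in\A$. Seminorms take the value $\infty$ outside their domains. Hilbert modules are left modules, and may be zero.
\end{notation}

\begin{convention}
We fix \emph{permissible} functions $F,G,H$. This means that they are defined for nonnegative arguments, are nondecreasing in each, and satisfy
\begin{equation*}
F(x,y,l,l')\geq xl'+yl,\qquad G(x,y,z)\geq(x+y)z,\qquad H(x,y)\geq2xy .
\end{equation*}
We set $h=\inf_{s,t>0}H(s,t)/(st)$, so that $h\geq2$.
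\end{convention}

\begin{definition}[\cite{R98,Lq,Lcpt}]\label{qcms-def}
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a seminorm on a dense subspace of $\sa(\A)$ such that:
\begin{enumerate}
\item $\Lip$ is lower semi-continuous and vanishes exactly on $\R1$,
\item $\mk(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ metrizes the weak* topology of $\St(\A)$,
\item $\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq F(\|a\|,\|b\|,\Lip(a),\Lip(b))$ for $a,b\in\dom\Lip$.
\end{enumerate}
We call $\{a:\Lip(a)\leq1\}$ the \emph{Lipschitz ball}. A \emph{quantum isometry} $\theta:\D\to\A$ is a unital *-morphism which maps the Lipschitz ball of $\D$ onto that of $\A$. Its \emph{extent} $\chi(\theta)$ is the Hausdorff distance for $\mk$ between $\St(\D)$ and $\{\psi\circ\theta:\psi\in\St(\A)\}$.
\end{definition}

By Rieffel's criterion \cite[Theorem 1.8]{R98}, in the presence of (1), condition (2) holds if and only if the Lipschitz ball is totally bounded modulo $\R1$. Thus $\A$ is separable, and bounded closed subsets of the Lipschitz ball are compact. It follows that our quantum isometries are the usual ones, namely the surjections for which $\Lip_\A$ is the quotient of $\Lip_\D$. They induce isometric embeddings of state spaces. We omit the subscript of $\Lip$ when the algebra is clear.

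\begin{lemma}\label{extent-lemma}
The extent of a quantum isometry $\theta:\D\to\A$ is the least $r\geq0$ such that $\|d\|\leq\|\theta(d)\|+r\Lip(d)$ for all $d\in\dom\Lip_\D$.
\end{lemma}

\begin{proof}
Evaluating on states gives the inequality for $r=\chi(\theta)$. Assume it holds for some $r$, and let $\varphi\in\St(\D)$. Adding a large scalar to $d$, we get $\min_{\psi\in\St(\A)}(\varphi(d)-\psi(\theta(d)))\leq r$ whenever $\Lip(d)\leq1$. By the minimax theorem \cite{Sion}, one $\psi$ serves for all such $d$. Hence $\mk(\varphi,\psi\circ\theta)\leq r$.
\end{proof}

It is convenient to describe D-norms through their unit balls.

\begin{definition}\label{bundle-def}
A \emph{weak bundle} $\bA=(\M,K,\A,\Lip)$ consists of a quantum compact metric space $(\A,\Lip)$, a Hilbert $\A$-module $\M$, and a nonempty, compact, convex, balanced subset $K=K_\bA$ of the closed unit ball of $\M$, such that:
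\begin{enumerate}
\item $\Lip(\Re\ip{\omega}{\eta})\leq h$ for all $\omega,\eta\in K$,
\item $\{a\omega:a\in\A,\omega\in K\}$ spans a dense subspace of $\M$.
\end{enumerate}
Its \emph{D-norm} $\DN$ is the gauge of $K$. We call $\bA$ a \emph{bundle} when $K$ itself spans a dense subspace. We denote by $\W$ the class of weak bundles, by $\V$ the class of bundles, and by $\V_G$ the class of bundles for which
\begin{equation}\label{G-eq}
\forall a\in\dom\Lip,\ \omega\in\dom\DN\qquad\DN(a\omega)\leq G(\|a\|,\Lip(a),\DN(\omega)).
\end{equation}
\end{definition}

By homogeneity, (1) is equivalent to bounding $\Lip(\Re\ip{\omega}{\eta})$ and $\Lip(\Im\ip{\omega}{\eta})$ by $H(\DN(\omega),\DN(\eta))$. So $\V$ is exactly the class of $(F,H)$-metrized quantum vector bundles of \cite[Definition 2.8]{Ldm}, and $\V_G$ is the class of $(F,G,H)$-metrized quantum vector bundles of \cite[Definition 3.8]{Lmod}.

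\begin{definition}
An \emph{isometry} $\Theta:\bD\to\bA$ of weak bundles is a linear map between the modules, together with a quantum isometry $\theta$ between the base spaces, such that
\begin{equation*}
\Theta(d\xi)=\theta(d)\Theta(\xi),\qquad\ip{\Theta\xi}{\Theta\zeta}=\theta(\ip{\xi}{\zeta}),\qquad\Theta(K_\bD)=K_\bA .
\end{equation*}
The base map is always written with the corresponding lower case letter. The isometry is \emph{full} when both maps are bijective. A \emph{tunnel} $\tau=(\bD,\Theta,\Sigma)$ from $\bA$ to $\bB$ is a weak bundle $\bD$ with isometries onto $\bA$ and $\bB$. Its \emph{extent} is $\chi(\tau)=\max\{\chi(\theta),\chi(\sigma)\}$. We let $\dmod(\bA,\bB)$ be the infimum of these extents.
\end{definition}

An isometry is automatically surjective. Indeed, if $(e_\lambda)$ is an approximate unit of $\ker\theta$, then $\Theta(e_\lambda\xi)=0$ and $\|\xi-e_\lambda\xi\|\to\|\Theta\xi\|$. So $\Theta$ has closed range, and this range is a submodule containing $K_\bA$. The dual modular propinquity of \cite{Ldm} is defined as above with $\bA,\bB,\bD\in\V$; we will see that it is the restriction of $\dmod$.

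\begin{notation}
Put $\|c\|_\Lip=\|c\|+\Lip(\Re c)+\Lip(\Im c)$, and call $c$ \emph{Lipschitz} when this is finite. By Definition (\ref{qcms-def}), $\|cc'\|_\Lip\leq C\|c\|_\Lip\|c'\|_\Lip$ with $C=1+8F(1,1,1,1)$. Given weak bundles $\bD_n=(\PP_n,K_n,\D_n,\Lip)$, a sequence $c_n\in\D_n$ is \emph{tame} when $\sup_n\|c_n\|_\Lip<\infty$. A sequence $\xi_n\in\PP_n$ is \emph{tame} when it is a finite sum of sequences $c_n\zeta_n$, with $(c_n)$ tame and $\zeta_n\in K_n$.
\end{notation}

Sums, products, adjoints and inner products of tame sequences are tame. In a fixed weak bundle, tame sequences are relatively compact.

\begin{lemma}\label{tame-lemma}
Let $\Theta_n:\bD_n\to\bA_n$ be isometries with $\chi(\theta_n)\to0$. Every tame sequence in $(\bA_n)$ has a tame lift. For tame $(c_n)$ and $(\xi_n)$ in $(\bD_n)$, both $\|c_n\|-\|\theta_nc_n\|$ and $\|\xi_n\|-\|\Theta_n\xi_n\|$ tend to $0$.
\end{lemma}

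\begin{proof}
Lift real and imaginary parts without increasing $\Lip$; the lifts are bounded by Lemma (\ref{extent-lemma}). For the second claim, apply that lemma to $c_n^*c_n$ and $\ip{\xi_n}{\xi_n}$.
\end{proof}

\begin{definition}[\cite{Lq,Lmod}]
A \emph{bridge} from $\A$ to $\B$ consists of unital *-monomorphisms $\pi_\A,\pi_\B$ into a unital C*-algebra $\E$, and of a \emph{pivot} $x\in\E$ for which
\begin{equation*}
\St_1=\{\varphi\in\St(\E):\forall e\in\E\quad\varphi(ex)=\varphi(xe)=\varphi(e)\}
\end{equation*}
is not empty. Put $\bn(a,b)=\|\pi_\A(a)x-x\pi_\B(b)\|$. The \emph{height} $\varsigma$ is the larger of the Hausdorff distances between $\St(\A)$ and $\St_1\circ\pi_\A$, and between $\St(\B)$ and $\St_1\circ\pi_\B$. The \emph{reach} $\varrho$ is the Hausdorff distance, measured by $\bn$, between the two Lipschitz balls. The \emph{length} is $\max\{\varsigma,\varrho\}$.

A \emph{modular bridge} from $\bA$ to $\bB$ is a bridge between the base spaces with $\|x\|=1$, together with nonempty families of \emph{anchors} $(\omega_j)_{j\in J}$ in $K_\bA$ and \emph{co-anchors} $(\eta_j)_{j\in J}$ in $K_\bB$. On each module, let $\mathsf k(\omega,\omega')=\sup_{\zeta\in K}\|\ip{\omega-\omega'}{\zeta}\|$. The \emph{imprint} $\varpi$ is the larger of the Hausdorff distances for $\mathsf k$ between the anchors and $K_\bA$, and between the co-anchors and $K_\bB$. The \emph{modular reach} is $\varrho^\sharp=\sup_{j,k}\bn(\ip{\omega_j}{\omega_k},\ip{\eta_j}{\eta_k})$. The \emph{length} is $\max\{\varsigma,\varrho,\varpi+\varrho^\sharp\}$.

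For a class $\CC\subseteq\W$ and $\bA,\bB\in\CC$, the \emph{modular propinquity} $\modp{\CC}(\bA,\bB)$ is the infimum of the total lengths of finite paths of modular bridges from $\bA$ to $\bB$ through members of $\CC$.
\end{definition}

Modular bridges are reversed by passing to $x^*$. The modular propinquity of \cite{Lmod}, with all bridges allowed, is $\modp{\V_G}$, while the one discussed in \cite{Ldm} is $\modp{\V}$.

\section{The Dual Modular Propinquity for Weak Bundles}

The next construction gives both the triangle inequality and completeness.

\begin{proposition}\label{chain-prop}
For $n\geq0$, let $\tau_n=(\bD_n,\Theta_n,\Sigma_n)$ be a tunnel from $\bA_n$ to $\bA_{n+1}$, and assume that $r_N=\sum_{n\geq N}\chi(\tau_n)$ is finite. There is a weak bundle $\bA_\infty$ such that, for each $N$, some tunnel from $\bA_N$ to $\bA_\infty$ has extent at most $r_N$. If $\tau_n$ is the identity tunnel of $\bB$ for all large $n$, then $\bA_\infty=\bB$.
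\end{proposition}

\begin{proof}
Write $\D_n$ and $\PP_n$ for the algebra and the module of $\bD_n$. A \emph{thread} is a sequence $d=(d_n)_{n\geq N}$ with $d_n\in\D_n$ and $\sigma_n(d_n)=\theta_{n+1}(d_{n+1})$; threads in the modules are defined likewise. For a self-adjoint thread, put $\mathsf S(d)=\sup_n\Lip(d_n)$. If $\mathsf S(d)<\infty$, then iterating Lemma (\ref{extent-lemma}) in each direction gives, for $n\geq m\geq N$,
\begin{equation}\label{thread-eq}
\|d_n\|\leq\|\theta_m(d_m)\|+r_m\mathsf S(d),\qquad\|d_m\|\leq\limsup_k\|d_k\|+r_m\mathsf S(d).
\end{equation}
So the threads whose real and imaginary parts have finite $\mathsf S$ are bounded, and they form a unital *-algebra. Let $\E_N$ be its closure for the supremum norm. The seminorm $\mathsf S$ satisfies (1) and (3) of Definition (\ref{qcms-def}), as $F$ is nondecreasing. Fix a state $\varphi$ of the base of $\bA_N$. By (\ref{thread-eq}), the threads with $\mathsf S(d)\leq1$ and $\varphi(\theta_Nd_N)=0$ form a bounded set, so each of their coordinates ranges in a compact set. Two such threads satisfy
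\begin{equation*}
\|d-d'\|\leq\max_{N\leq n\leq m}\|d_n-d'_n\|+2r_m .
\end{equation*}
This set is therefore totally bounded, and $(\E_N,\mathsf S)$ is a quantum compact metric space.

Let $K^N$ be the set of threads $\xi$ with $\xi_n\in K_{\bD_n}$ for all $n\geq N$. The inner product of two of them is a thread whose real and imaginary parts have $\mathsf S\leq h$. Applying (\ref{thread-eq}) to $\ip{\xi-\xi'}{\xi-\xi'}$ gives
\begin{equation*}
\|\xi-\xi'\|^2\leq\max_{N\leq n\leq m}\|\xi_n-\xi'_n\|^2+4hr_m ,
\end{equation*}
so $K^N$ is compact for the supremum norm. The closed $\E_N$-module \emph{generated} by $K^N$ among bounded sequences, with the ball $K^N$, is then a weak bundle $\mathbb E_N$.

Since the $\Theta_n$ and $\Sigma_n$ are isometries, threads can be prolonged in both directions within the Lipschitz balls, and within the balls $K_{\bD_n}$. Hence $\xi\mapsto\Theta_N\xi_N$ is an isometry from $\mathbb E_N$ to $\bA_N$, of extent at most $r_N$ by (\ref{thread-eq}) and Lemma (\ref{extent-lemma}).

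Now pass to bounded sequences modulo null sequences, where the norm is a $\limsup$. The images $\A_\infty$, $\mathcal L$ and $K_\infty$ of $\E_N$, of its Lipschitz ball and of $K^N$ do not depend on $N$, since threads can be prolonged backward. The set $\mathcal L$ is the sum of a compact set and $\R1$, so its gauge $\Lip_\infty$ satisfies (1) and (2) of Definition (\ref{qcms-def}). To check (3), let $a,a'\in\dom\Lip_\infty$ be nonzero, and let $0<t<1$. Lift them to $d,d'\in\E_N$ with $\mathsf S(d)\leq\Lip_\infty(a)$ and $\mathsf S(d')\leq\Lip_\infty(a')$. By (\ref{thread-eq}), $\|td\|\leq\|a\|$ and $\|td'\|\leq\|a'\|$ if $N$ is large. Thus
\begin{equation*}
t^2\,\Lip_\infty(\Re(aa'))\leq\mathsf S(\Re(td\cdot td'))\leq F(\|a\|,\|a'\|,\Lip_\infty(a),\Lip_\infty(a')),
\end{equation*}
and likewise for the imaginary part. We let $t\to1$; no continuity of $F$ is used.

The closed $\A_\infty$-module generated by $K_\infty$ now defines a weak bundle $\bA_\infty$. The quotient map is an isometry from $\mathbb E_N$ to $\bA_\infty$, of extent at most $r_N$ by (\ref{thread-eq}). In the last case of the statement, all threads are eventually constant, so $\bA_\infty=\bB$.
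\end{proof}

To relate $\W$ to $\V$, we enlarge balls slightly. An \emph{$\eps$-thickening} of a weak bundle $(\M,K,\A,\Lip)$ is a weak bundle $(\M,K',\A,\Lip)$ such that $K\subseteq K'$ and each point of $K'$ is within $\eps$ of $K$ in norm.

\begin{lemma}\label{thick-lemma}
For all $\eps>0$, every weak bundle has an $\eps$-thickening in $\V$.
\end{lemma}

\begin{proof}
Choose $0<t\leq\eps$ with $C^2t(1+2h)\leq h$. Let $a_0=1$, and let $(a_j)_{j\geq1}$ span a dense subspace of $\A$, with $\|a_j\|_\Lip\leq t/j$. The set $\bigcup_{j\geq0}a_jK$ is compact and balanced, so its closed convex hull $K'$ is too. The set $K'$ lies in the unit ball and within $\eps$ of $K$, and it spans a dense subspace. For $\omega,\eta\in K$ and $(j,k)\neq(0,0)$, we have
\begin{equation*}
\|\ip{a_j\omega}{a_k\eta}\|_\Lip=\|a_j\ip{\omega}{\eta}a_k^*\|_\Lip\leq C^2t(1+2h)\leq h .
\end{equation*}
So (1) of Definition (\ref{bundle-def}) holds on $K'$, by convexity and lower semi-continuity.
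\end{proof}

\begin{lemma}\label{glue-lemma}
Let $\tau=(\bD,\Theta_1,\Theta_2)$ be a tunnel from $\bA_1$ to $\bA_2$, and let $\bA'_j$ be an $\eps$-thickening of $\bA_j$, where $\eps>0$. There is a tunnel from $\bA_1'$ to $\bA'_2$ of extent at most $\chi(\tau)+2\eps$, whose middle term is in $\V$ if $\bA'_1,\bA'_2\in\V$.
\end{lemma}

\begin{proof}
Let $\bD'\in\V$ be any thickening of $\bD$. On $\A_1\oplus\D\oplus\A_2$, set
\begin{equation*}
\Lip(a_1,d,a_2)=\max_{j=1,2}\max\left\{\Lip(a_j),\ \Lip(d),\ \eps^{-1}\|a_j-\theta_jd\|\right\}.
\end{equation*}
The last term satisfies the ordinary Leibniz inequality, and the Lipschitz ball is totally bounded modulo scalars. So this is a quantum compact metric space. In the direct sum of the three modules, let
\begin{equation*}
K=\{(\omega_1,\xi,\omega_2)\in K_{\bA'_1}\times K_{\bD'}\times K_{\bA'_2}:\|\omega_j-\Theta_j\xi\|\leq\eps\text{ for }j=1,2\}.
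\end{equation*}
For two points of $K$ we have $\|\ip{\omega_j}{\omega'_j}-\theta_j\ip{\xi}{\xi'}\|\leq2\eps\leq h\eps$. The span of $K$ is the product of the spans of the three balls. Hence we have a weak bundle, which is in $\V$ if both $\bA'_j$ are.

The outer coordinate maps are isometries. Indeed, given $\omega_1\in K_{\bA'_1}$, choose $\xi\in K_\bD$ with $\|\omega_1-\Theta_1\xi\|\leq\eps$; then $(\omega_1,\xi,\Theta_2\xi)\in K$. Lipschitz balls are lifted in the same way. Finally, $\Lip(a_1,d,a_2)\leq1$ gives $\|d\|\leq\|a_1\|+\eps+\chi(\tau)$ and $\|a_2\|\leq\|d\|+\eps$, and symmetrically. Lemma (\ref{extent-lemma}) bounds the extent.
\end{proof}

\begin{theorem}\label{metric-thm}
The function $\dmod$ is a metric on $\W$, up to full isometry. Its restriction to $\V$ is the dual modular propinquity of \cite{Ldm}, and $\V$ is dense in $\W$.
\end{theorem}

\begin{proof}
A tunnel from $\bA$ to $\bB$ is obtained from the direct sum of the modules, the ball $K_\bA\times K_\bB$, and the seminorm $\max\{\Lip(a),\Lip(b),R^{-1}\|a\otimes1-1\otimes b\|\}$ on $\A\oplus\B$, where $R\geq1$ exceeds the diameters of both state spaces. So $\dmod$ is finite. It is symmetric and vanishes on fully isometric pairs. Proposition (\ref{chain-prop}), applied to two tunnels followed by identity tunnels, gives the triangle inequality. Lemma (\ref{glue-lemma}) with $\bA_j'=\bA_j$ shows that middle terms in $\V$ suffice between members of $\V$. The same lemma, applied to an identity tunnel, shows that an $\eps$-thickening is at distance at most $2\eps$. Density thus follows from Lemma (\ref{thick-lemma}).

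Let $(\bD_n,\Theta_n,\Sigma_n)$ be tunnels from $\bA$ to $\bB$ whose extents tend to $0$, and fix a free ultrafilter $\mathcal U$. Let $a\in\A$ be Lipschitz, and let $\omega$ be a finite sum of products of Lipschitz elements with points of $K_\bA$. Choose tame lifts $(d_n)$ of $a$ and $(\xi_n)$ of $\omega$, and set
\begin{equation*}
\phi(a)=\lim_{\mathcal U}\sigma_nd_n,\qquad\Phi(\omega)=\lim_{\mathcal U}\Sigma_n\xi_n .
\end{equation*}
The limits exist by compactness. By Lemma (\ref{tame-lemma}), they do not depend on the lifts, and $\phi$, $\Phi$ preserve norms. These maps therefore preserve all algebraic operations and inner products, and they extend by continuity to $\A$ and to the whole module. They send the Lipschitz ball and $K_\bA$ into their counterparts in $\bB$. Exchanging $\bA$ and $\bB$ gives their inverses. Indeed, if $(d'_n)$ is a tame lift of $\phi(a)$, then $\|d_n-d_n'\|\to0$ along $\mathcal U$ by Lemma (\ref{tame-lemma}), so $\lim_{\mathcal U}\theta_nd'_n=a$; the same applies to $\Phi$. Hence $\Phi$ is a full isometry.
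\end{proof}

\section{Bridges and Tunnels}

We begin with a version of \cite[Theorem 3.7]{Ldm}, which is stated there without the factor $2$. Example (\ref{sharp-ex}) shows that this factor is needed.

\begin{proposition}\label{bridge-tunnel-prop}
If there is a modular bridge of length $\lambda$ from $\bA$ to $\bB$, then $\dmod(\bA,\bB)\leq2\lambda$.
\end{proposition}

\begin{proof}
Let $\mu>\lambda$. On $\A\oplus\B$, set $\Lip(a,b)=\max\{\Lip(a),\Lip(b),\mu^{-1}\bn(a,b)\}$. The seminorm $\bn$ satisfies the ordinary Leibniz inequality. Suppose that $\Lip(a,b)\leq1$. Each state of $\B$ is within $\mu$ of $\varphi\circ\pi_\B$ for some $\varphi\in\St_1$, and
\begin{equation*}
|\varphi(\pi_\A a)-\varphi(\pi_\B b)|=|\varphi(\pi_\A(a)x-x\pi_\B(b))|\leq\mu .
\end{equation*}
Hence $\|b\|\leq\|a\|+2\mu$, and symmetrically. So $(\A\oplus\B,\Lip)$ is a quantum compact metric space. As $\varrho<\mu$, the coordinate maps are quantum isometries, and their extents are at most $2\mu$. So far we have not used $\|x\|=1$.

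Put $\varpi'=\mu-\varrho^\sharp>\varpi$ and $u_j=(\omega_j,\eta_j)$. Let $T_j\subseteq K_\bA\times K_\bB$ consist of the pairs obtained from $u_j$ by moving \emph{one} coordinate by at most $\varpi'$ for $\mathsf k$. For $u\in T_j$ and $u'\in T_k$, write
\begin{equation*}
\ip{u}{u'}=\ip{u_j}{u_k}+\ip{u-u_j}{u'}+\ip{u_j}{u'-u_k}.
\end{equation*}
Each of the last two terms has at most one nonzero coordinate, of norm at most $\varpi'$. Hence $\bn(\ip{u}{u'})\leq\varrho^\sharp+2\varpi'\leq2\mu$. This bound persists on the closed, convex, balanced hull $K$ of $\bigcup_jT_j$. Since $\ip{u}{u'}^*=\ip{u'}{u}$, we get $\bn(\Re\ip{u}{u'})\leq2\mu\leq h\mu$ on $K$. The compact set $K$ projects onto $K_\bA$ and onto $K_\bB$, so it generates the direct sum of the modules over $\A\oplus\B$. We have built a tunnel of extent at most $2\mu$.
\end{proof}

In the other direction, the extent of an isometry can be carried entirely by the height of a bridge.

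\begin{proposition}\label{isometry-bridge-prop}
If $\Theta:\bD\to\bA$ is an isometry, then there is a modular bridge from $\bA$ to $\bD$ of length $\chi(\theta)$.
\end{proposition}

\begin{proof}
Let $\E=\A\oplus(\A\otimes\D)$, with the spatial tensor product, and set
\begin{equation*}
x=(1,0),\qquad\pi_\A(a)=(a,a\otimes1),\qquad\pi_\D(d)=(\theta(d),1\otimes d).
\end{equation*}
Both maps are unital and injective. The set $\St_1$ consists of the states of the first summand, so the height is $\chi(\theta)$. We have $\bn(a,d)=\|a-\theta(d)\|$, so the reach is $0$. Take the anchors $\Theta\xi$ and the co-anchors $\xi$, for $\xi\in K_\bD$. The imprint and the modular reach are $0$.
\end{proof}

\begin{theorem}\label{equiv-thm}
On every class $\CC\subseteq\W$, we have $\frac12\dmod\leq\modp{\CC}$. If $\CC=\V$ or $\CC=\W$, then also $\modp{\CC}\leq2\dmod$, and paths of two bridges suffice for this bound.
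\end{theorem}

\begin{proof}
The first inequality follows from Proposition (\ref{bridge-tunnel-prop}) and the triangle inequality. For the second, apply Proposition (\ref{isometry-bridge-prop}) to both isometries of a tunnel. If $\CC=\V$, the middle term may be taken in $\V$ by Theorem (\ref{metric-thm}).
\end{proof}

\begin{example}\label{sharp-ex}
The constant $\frac12$ is optimal for all $F,H$. Take zero modules over $\A=C([-1,1])$, with its Lipschitz seminorm, and over $\B=\C$. Let $\E=C([-\frac12,\frac12])\oplus\A$, $x=(1,0)$, and $\pi_\A(f)=(f|_{[-1/2,1/2]},f)$. This bridge has height and reach $\frac12$. In a tunnel $\tau$, lifting the identity function and using Lemma (\ref{extent-lemma}) shows that this function is within $\chi(\tau)$ of a scalar. So $\chi(\tau)\geq1$.

No upper constant less than $1$ works for all $H$. Let $\nu(\bA)=\max_{\omega\in K_\bA}\|\omega\|^2$. Across a modular bridge of length $\lambda$, this number changes by at most $2\varpi+h\varsigma+\varrho^\sharp\leq(h+2)\lambda$: replace $\omega$ by an anchor, then a state by one from $\St_1$. So, over the base $\C$, the module $\C$ with its unit disk is at modular propinquity at least $1/(h+2)$ from the zero module. Yet $\C^2$, with the seminorm $h|a_1-a_2|$ and the module $\C\oplus0$, is a tunnel between them of extent $1/h$.
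\end{example}

For other classes we must do without the middle term. The pivot will then be an approximate intertwiner between GNS representations.

\begin{lemma}\label{intertwiner-lemma}
Let $\theta_n:\D_n\to\A$ and $\sigma_n:\D_n\to\B_n$ be quantum isometries of extents at most $\chi_n$, where $\chi_n\to0$. Let $\varphi\in\St(\A)$ and $\psi_n\in\St(\B_n)$ satisfy $\mk(\varphi\circ\theta_n,\psi_n\circ\sigma_n)\leq\chi_n$, and let $(\rho,\HH,v)$ and $(\rho_n,\HH_n,v_n)$ be their GNS triples. Given $\eps>0$, for all large $n$ there is a contraction $X_n:\HH\to\HH_n$ such that $X_nv=v_n$ and
\begin{equation*}
\forall d\in\dom\Lip_{\D_n}\qquad\|\rho_n(\sigma_nd)X_n-X_n\rho(\theta_nd)\|\leq\eps\Lip(d).
\end{equation*}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_p$ be an $\frac\eps4$-net in the compact set $\{a:\Lip(a)\leq1,\varphi(a)=0\}$. Let $V_k$ be the span of the vectors $\rho(w)v$, where $w$ is a word of length at most $k$ in the $a_i$. Let $P_k$ be the projection onto $V_k$, and put $Q_k=P_k-P_{k-1}$, with $P_{-1}=0$. Then $(1-P_k)\rho(a_i)P_k=Q_{k+1}\rho(a_i)Q_k$. As the $Q_k$ are mutually orthogonal, any sum of these operators over distinct $k$ has norm at most $\|a_i\|$. So the positive contraction $e=R^{-1}\sum_{k=0}^{R-1}P_k$ satisfies
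\begin{equation*}
ev=v,\qquad\|\rho(a_i)e-e\rho(a_i)\|\leq2\|a_i\|/R .
\end{equation*}
Fix $R$ for which the last bound is at most $\frac\eps4$ for all $i$.

Choose Lipschitz elements $c_0=1,c_1,\dots,c_q$ such that the vectors $\rho(c_l)v$ form an orthonormal basis of $V_R$. Choose tame lifts $c_{l,n}$ and $a_{i,n}$ through $\theta_n$, with $c_{0,n}=1$ and $\Lip(a_{i,n})\leq1$. For every tame sequence $(z_n)$, we have
\begin{equation}\label{moment-eq}
\psi_n(\sigma_nz_n)-\varphi(\theta_nz_n)\longrightarrow0 .
\end{equation}
So the Gram matrix of the vectors $\rho_n(\sigma_nc_{l,n})v_n$ tends to the identity. For large $n$, the Gram-Schmidt process starting from $v_n$ gives a partial isometry $W_n:\HH\to\HH_n$ with initial space $V_R$, such that $W_nv=v_n$ and $\|W_n\rho(c_l)v-\rho_n(\sigma_nc_{l,n})v_n\|\to0$.

Let $u\in V_{R-1}$. Write $u=\rho(c)v$ and $\rho(a_i)u=\rho(c')v$, with $c,c'$ in the span of the $c_l$, and let $\tilde c_n,\tilde c'_n$ be the corresponding combinations of the lifts. The tame sequence $z_n=a_{i,n}\tilde c_n-\tilde c_n'$ satisfies $\varphi(\theta_n(z_n^*z_n))=0$. By (\ref{moment-eq}), $\rho_n(\sigma_nz_n)v_n\to0$. Thus $\rho_n(\sigma_na_{i,n})W_n-W_n\rho(a_i)$ tends to $0$ on the finite dimensional space $V_{R-1}$, which contains the range of $e$. With $X_n=W_ne$, we obtain $X_nv=v_n$ and
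\begin{equation*}
\|\rho_n(\sigma_na_{i,n})X_n-X_n\rho(a_i)\|\leq\tfrac\eps4+o(1).
\end{equation*}
Finally, let $d\in\D_n$ with $\Lip(d)\leq1$. Subtracting a scalar, we may assume that $\varphi(\theta_nd)=0$. Then $\|\theta_nd-a_i\|\leq\frac\eps4$ for some $i$, so $\|d-a_{i,n}\|\leq\frac\eps4+2\chi_n$ by Lemma (\ref{extent-lemma}). The norm in the statement is therefore at most $\frac{3\eps}4+o(1)$, uniformly in $d$.
\end{proof}

\begin{theorem}\label{single-thm}
If $(\bB_n)$ and $(\bB'_n)$ converge for $\dmod$ to the same weak bundle, then the infimum of the lengths of the modular bridges from $\bB_n$ to $\bB_n'$ tends to $0$.
\end{theorem}

\begin{proof}
Let $(\bD_n,\Theta_n,\Sigma_n)$ and $(\bD'_n,\Theta'_n,\Sigma'_n)$ be tunnels from the limit $\bA$ to $\bB_n$ and $\bB'_n$, of extents at most $\chi_n\to0$. Fix $\eps>0$ and an $\eps$-net $\varphi_1,\dots,\varphi_p$ of $\St(\A)$. Choose states $\psi_{n,i}$ of $\B_n$ and $\psi'_{n,i}$ of $\B'_n$ within $\chi_n$ of $\varphi_i$ in these tunnels. They form $(\eps+2\chi_n)$-nets of the two state spaces.

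Apply Lemma (\ref{intertwiner-lemma}) to each $\varphi_i$ and each sequence of tunnels, and take direct sums over $i$. For large $n$, we obtain representations $\rho_n$ of $\B_n$ and $\rho'_n$ of $\B'_n$, orthonormal vectors $(v_i)$ and $(v'_i)$ implementing the chosen states, and contractions $X_n$, $X'_n$ with a common domain. A contraction which sends a unit vector to a unit vector has an adjoint which sends it back. So $Y=X_nX_n'^*$ satisfies $Yv_i'=v_i$ and $Y^*v_i=v_i'$. Moreover, for self-adjoint $d,d'$ with $\theta_nd=\theta_n'd'$,
\begin{equation}\label{pivot-eq}
\|\rho_n(\sigma_nd)Y-Y\rho_n'(\sigma'_nd')\|\leq\eps(\Lip(d)+\Lip(d')).
\end{equation}

Add to $\rho_n$ and $\rho'_n$ faithful unital representations on separable infinite dimensional spaces, and extend $Y$ by $0$. Identify the two resulting Hilbert spaces by a unitary sending each $v_i'$ to $v_i$. Then $Y$ becomes a pivot $x$ of norm $1$ with $xv_i=x^*v_i=v_i$. The vector states of the $v_i$ are in $\St_1$, so the height of this bridge is at most $\eps+2\chi_n$. By (\ref{pivot-eq}), its reach is at most $2\eps$.

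Take the anchors $\Sigma_n\xi$ and the co-anchors $\Sigma'_n\xi'$, indexed by the pairs $(\xi,\xi')\in K_{\bD_n}\times K_{\bD'_n}$ with $\Theta_n\xi=\Theta_n'\xi'$. The imprint is $0$. Applying (\ref{pivot-eq}) to the real and imaginary parts of inner products bounds the modular reach by $4h\eps$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

Theorem (\ref{single-thm}) cannot be made uniform in general, even for matrix algebras of bounded diameter. The obstruction is the abundance of almost orthogonal vectors, familiar from the Johnson-Lindenstrauss lemma \cite{JL}.

\begin{example}\label{JL-ex}
Assume that $F(x,y,l,l')\geq xl'+yl+4ll'$, and let $0<\eps<1$. We construct bundles with zero modules and diameters at most $2$, with $\dmod\leq5\eps$, between which every bridge has length at least $\frac14$.

For large $p\geq1/\eps$ and $q=2p^2$, there are unit vectors $v_1,\dots,v_q\in\C^p$ with $|\ip{v_i}{v_k}|\leq\eps^2$ for $i\neq k$: use random signs and Hoeffding's inequality. Let $V:\C^q\to\C^p$ send the $i$-th basis vector to $v_i$, and write $V^*V=1+\Delta$. Let $|\cdot|_1$ denote the sum of the moduli of the entries. Put $\A=M_q(\C)$, $\B=M_p(\C)$, $\D=\A\oplus\B$, and
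\begin{equation*}
j(c)=(c,VcV^*),\qquad N(d)=\min_{c\in\A}\left(|c|_1+\eps^{-2}\|d-j(c)\|\right).
\end{equation*}
We have $\|j(c)\|\leq|c|_1$ and $\|j(c)j(c')-j(cc')\|\leq|c\Delta c'|_1\leq\eps^2|c|_1|c'|_1$. Hence $N$ is a *-invariant norm with $\|d\|\leq N(d)$ and $N(dd')\leq2N(d)N(d')$. Its quotient norms on $\A$ and $\B$ have the same properties. On each algebra, set $\Lip(d)=\min_{t\in\R}N(d-t)$. The minimizer satisfies $|t|\leq\|d\|+\Lip(d)$, which yields (3) of Definition (\ref{qcms-def}). So $\D$ is a tunnel from $\A$ to $\B$.

If $\Lip(d)\leq1$, then $d=t+j(c)+r$ with $c=c^*$, $|c|_1\leq1$ and $\|r\|\leq\eps^2$. To bound the extent by $5\eps$, it suffices to show that the spectra of $c$ and $VcV^*$ are within Hausdorff distance $3\eps$. Both matrices have trace norm at most $1$, hence an eigenvalue of modulus at most $\eps$. This takes care of the eigenvalues $s$ with $|s|\leq2\eps$, so let $|s|>2\eps$. If $cu=su$ with $\|u\|=1$, then $|u|_1\leq1/(2\eps)$. Therefore
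\begin{equation*}
\|Vu\|^2\geq\tfrac34,\qquad\|(VcV^*-s)Vu\|=\|Vc\Delta u\|\leq\tfrac\eps2 .
\end{equation*}
If $VcV^*y=sy$ with $\|y\|=1$, then $u=s^{-1}cV^*y$ satisfies $Vu=y$ and $|u|_1\leq1/(2\eps)$. So $\|u\|^2\geq\frac34$ and $\|(c-s)u\|=\|c\Delta u\|\leq\frac\eps2$. In both cases, $s$ is within $\eps$ of the other spectrum.

Suppose that a bridge from $\A$ to $\B$ has length less than $\frac14$. The real and imaginary parts of the matrix units $e_{i1}$ have $\Lip\leq1$. So there is $\varphi\in\St_1$ with $\varphi(\pi_\A e_{11})\geq\frac34$, and there are $b_i\in\B$ with $\bn(e_{i1},b_i)\leq\frac12$. The GNS vector $\zeta$ of $\varphi$ satisfies $x\zeta=\zeta$. The $q$ vectors $\pi_\A(e_{i1})\zeta$ are orthogonal, have squared norm at least $\frac34$, and lie within $\frac12$ of the space $x\pi_\B(\B)\zeta$, whose dimension is at most $p^2$. The projection onto that space thus has trace at least $\frac23q>p^2$, a contradiction.
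\end{example}

\section{Completeness}

\begin{theorem}\label{complete-thm}
For all permissible $F$ and $H$, the class $\W$ is complete for both $\dmod$ and $\modp{\W}$. It is the completion of $\V$ for $\dmod$.
\end{theorem}

\begin{proof}
A Cauchy sequence has a subsequence whose consecutive terms are joined by tunnels with summable extents. This subsequence converges by Proposition (\ref{chain-prop}), hence so does the sequence. Theorems (\ref{metric-thm}) and (\ref{equiv-thm}) give the other claims.
\end{proof}

The completion is always strictly larger than $\V$.

\begin{example}\label{counter-ex}
Let $\A=\C^2$ with $\Lip(a)=|a_1-a_2|$, and let $\M=\A$ with its standard inner product. For $1\leq n\leq\infty$, let $\bA_n=(\M,K_n,\A,\Lip)$, where
\begin{equation*}
K_n=\left\{\omega\in\M:\|\omega\|\leq1,\ |\omega_1-\omega_2|\leq\tfrac1n\right\}.
\end{equation*}
For finite $n$, the D-norm is $\max\{\|\omega\|,n|\omega_1-\omega_2|\}$, and $\bA_n\in\V$. The set $K_\infty$ generates $\M$ but spans only the diagonal, so $\bA_\infty\in\W\setminus\V$. As $\bA_n$ is a $\frac1n$-thickening of $\bA_\infty$, the sequence $(\bA_n)$ converges to $\bA_\infty$. Hence \emph{$\V$ is complete neither for $\dmod$ nor for $\modp{\V}$}, whatever $F$ and $H$ are.

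Since this contradicts \cite[Theorem 5.3]{Ldm}, we also check directly that there is no limit $\bB\in\V$. Suppose there are tunnels from $\bA_n$ to $\bB$ of extents $\chi_n\to0$. Carry two points $\eta,\eta'\in K_\bB$ through the $n$-th tunnel to $\omega,\omega'\in K_n$. Choose scalars with $|\alpha|+|\beta|=1$ and $\alpha\omega_1+\beta\omega_1'=0$. Then $\|\alpha\eta+\beta\eta'\|^2\leq n^{-2}+h\chi_n$ by Lemma (\ref{extent-lemma}). So $\eta$ and $\eta'$ are linearly dependent, and by density the module of $\bB$ has dimension at most $1$. Carrying $(1,1)\in K_n$ the other way gives $\eta$ with $\|\ip{\eta}{\eta}-1\|\leq h\chi_n$. For large $n$, the map $b\mapsto b\eta$ is then injective, so $\B=\C$. But then $(1,0)\in\A$ is within $\chi_n$ of a scalar for all $n$, which is absurd.

The proof in \cite{Ldm} treats the closure of the threads of bounded D-norm as a module over the algebra of threads. Without (\ref{G-eq}) it need not be one, which is why Proposition (\ref{chain-prop}) uses the module that they generate.
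\end{example}

The obstruction can be measured along the sequence. For $R>0$, set
\begin{equation*}
\mathsf m_R(\bA)=\max\left\{\operatorname{dist}(a\omega,RK_\bA):a\in\sa(\A),\ \|a\|\leq1,\ \Lip(a)\leq1,\ \omega\in K_\bA\right\}.
\end{equation*}

\begin{proposition}\label{criterion-prop}
Each $\mathsf m_R$ is continuous on $\W$. A Cauchy sequence $(\bA_n)$ has its limit in $\V$ if and only if $\lim_{R\to\infty}\lim_{n\to\infty}\mathsf m_R(\bA_n)=0$.
\end{proposition}

\begin{proof}
Let $(\bD_n,\Theta_n,\Sigma_n)$ be tunnels from $\bA_n$ to $\bB_n$ of extents $\chi_n\to0$. Let $a_n,\omega_n$ attain $\mathsf m_R(\bA_n)$, and lift them to $d_n,\xi_n$ with $\Lip(d_n)\leq1$ and $\xi_n\in K_{\bD_n}$. Since $\|d_n\|\leq1+\chi_n$, there is $\zeta_n\in RK_{\bD_n}$ with $\|\Sigma_n(d_n\xi_n-\zeta_n)\|\leq\mathsf m_R(\bB_n)+\chi_n$. By Lemma (\ref{tame-lemma}), $\mathsf m_R(\bA_n)\leq\mathsf m_R(\bB_n)+o(1)$. Continuity follows by symmetry.

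It remains to see that $\bA\in\V$ if and only if $\mathsf m_R(\bA)\to0$ as $R\to\infty$. If $K_\bA$ has dense span, the functions $\operatorname{dist}(\cdot,RK_\bA)$ decrease to $0$, uniformly on the compact set of products $a\omega$ above. Conversely, if $\mathsf m_R(\bA)\to0$, then the closed span of $K_\bA$ contains all these products, so it is the whole module.
\end{proof}

We now return to the modular propinquity, on an arbitrary class.

\begin{theorem}\label{class-thm}
On every class $\CC\subseteq\W$, the metrics $\modp{\CC}$ and $\dmod$ have the same Cauchy sequences and the same convergent sequences. Thus $\modp{\CC}$ is complete if and only if $\CC$ is closed in $\W$, up to full isometry.
\end{theorem}

\begin{proof}
We have $\dmod\leq2\modp{\CC}$. Conversely, let $(\bA_n)$ in $\CC$ be Cauchy for $\dmod$, with limit $\bA\in\W$. Theorem (\ref{single-thm}) gives $\modp{\CC}(\bA_{n_k},\bA_{m_k})\to0$ whenever $n_k,m_k\to\infty$, so the sequence is Cauchy for $\modp{\CC}$. If $\bA\in\CC$, the same theorem, with one constant sequence, gives $\modp{\CC}(\bA_n,\bA)\to0$. The last claim follows from Theorem (\ref{complete-thm}).
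\end{proof}

\begin{theorem}\label{original-thm}
For all permissible $F,G,H$, the modular propinquity $\modp{\V_G}$ of \cite{Lmod} is complete. More precisely, every sequence in $\V_G$ which is Cauchy for $\dmod$ converges for $\modp{\V_G}$ to a member of $\V_G$.
\end{theorem}

\begin{proof}
By Theorem (\ref{class-thm}), it suffices to show that $\V_G$ is closed. Let $(\bD_n,\Theta_n,\Sigma_n)$ be tunnels from $\bA\in\W$ to $\bB_n\in\V_G$ whose extents tend to $0$. Let $a\in\dom\Lip_\A$ be nonzero, let $\omega\in\dom\DN$, and put $g=G(\|a\|,\Lip(a),\DN(\omega))$. Lift $a$ and $\omega$ to $d_n$ and $\xi_n$ without increasing $\Lip$ and $\DN$.

Fix $0<t<1$. For large $n$, Lemma (\ref{extent-lemma}) gives $\|td_n\|\leq\|a\|$, so $\Sigma_n(td_n\xi_n)\in gK_{\bB_n}$ by (\ref{G-eq}). Lift this vector to $\zeta_n\in gK_{\bD_n}$. The sequence $\zeta_n-td_n\xi_n$ is tame and is annihilated by $\Sigma_n$, so it tends to $0$ by Lemma (\ref{tame-lemma}). Therefore $ta\omega=\lim_n\Theta_n\zeta_n\in gK_\bA$. Letting $t\to1$ proves (\ref{G-eq}) for $\bA$. In particular, the closed span of $K_\bA$ is a submodule, so $\bA\in\V_G$.
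\end{proof}

The quantum propinquity $\mathsf\Lambda$ of \cite{Lq,Lcpt} is the infimum of the total lengths of paths of bridges through quantum compact metric spaces, with no restriction on the norms of the pivots. The dual propinquity $\mathsf\Lambda^*$, in the form of \cite{Ltri}, is $\dmod$ restricted to zero modules. The first inequality below is due to Latr\'emoli\`ere \cite{Ld,Ltri}.

\begin{corollary}\label{quantum-cor}
For every permissible $F$, we have $\frac12\mathsf\Lambda^*\leq\mathsf\Lambda\leq2\mathsf\Lambda^*$, and the quantum propinquity is complete.
\end{corollary}

\begin{proof}
The first paragraph of the proof of Proposition (\ref{bridge-tunnel-prop}) applies to any pivot, and gives the first inequality. Proposition (\ref{isometry-bridge-prop}) gives the second. The zero modules form a closed class, since $\nu$ from Example (\ref{sharp-ex}) changes by at most $h\chi(\tau)$ across a tunnel $\tau$. So $\mathsf\Lambda^*$ is complete by Theorem (\ref{complete-thm}), and hence so is $\mathsf\Lambda$.
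\end{proof}

\section{Metrical Quantum Vector Bundles}

\begin{definition}
A \emph{weak metrical bundle} is a weak bundle together with a second quantum compact metric space $(\B,\Lip_\B)$ and a unital *-morphism from $\B$ to the adjointable operators on the module, such that
\begin{equation}\label{metrical-eq}
\forall b\in\dom\Lip_\B,\ z>0\qquad b(zK)\subseteq G(\|b\|,\Lip_\B(b),z)K .
\end{equation}
It is a \emph{metrical bundle} when the underlying weak bundle is in $\V$. An \emph{isometry} is an isometry $\Theta$ of the weak bundles, together with a quantum isometry $\pi$ of the second algebras such that $\Theta(b\xi)=\pi(b)\Theta(\xi)$. Tunnels are pairs of isometries as before, and their extent is the largest of the four extents involved. The infimum of the extents is denoted by $\dmet$.
\end{definition}

Condition (\ref{metrical-eq}) says that $\DN(b\omega)\leq G(\|b\|,\Lip_\B(b),\DN(\omega))$. This is the inequality used for metrical tunnels in \cite{Ldm}, and for metrical C*-correspondences in \cite{L26}. The following replaces \cite[Theorem 5.4]{Ldm}.

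\begin{theorem}
For all permissible $F,G,H$, the function $\dmet$ is a complete metric, up to full isometry, on the weak metrical bundles. It extends the metrical propinquity of \cite{Ldm}, and the metrical bundles form a dense, proper subclass. A Cauchy sequence has a metrical bundle as its limit if and only if its underlying weak bundles satisfy the condition of Proposition (\ref{criterion-prop}). The metrical bundles whose inner products take values in the base $\C$ form a complete class.
\end{theorem}

\begin{proof}
We equip each construction of Section 3 with a second action. Recall that adjointable operators commute with the action of the base.

In Proposition (\ref{chain-prop}), carry out the construction of $\E_N$ and $\A_\infty$ for the second algebras too, obtaining $\E_N'$ and $\B_\infty$. They act adjointably, coordinate by coordinate. A self-adjoint thread $\beta$ with $\mathsf S(\beta)<\infty$ maps $zK^N$ into $G(\|\beta\|,\mathsf S(\beta),z)K^N$. So the modules generated by $K^N$ and $K_\infty$ are invariant, and $\mathbb E_N$ satisfies (\ref{metrical-eq}). Given a nonzero $b\in\dom\Lip_{\B_\infty}$ and $0<t<1$, for large $N$ there is a lift $\beta$ with $\mathsf S(\beta)\leq\Lip(b)$ and $\|t\beta\|\leq\|b\|$. Passing to the quotient and letting $t\to1$ gives (\ref{metrical-eq}) for $\bA_\infty$. This proves the triangle inequality and completeness.

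In Lemma (\ref{thick-lemma}), each set $a_jK$ satisfies (\ref{metrical-eq}), hence so does $K'$. In Lemma (\ref{glue-lemma}), take such a thickening for $\bD'$, and glue the second algebras by the same formula. For self-adjoint $\beta=(b_1,b,b_2)$ and $(\omega_1,\xi,\omega_2)\in zK$, we have
\begin{equation*}
\|b_j\omega_j-\Theta_j(b\xi)\|\leq\eps(\|\beta\|+\Lip(\beta))z\leq\eps\,G(\|\beta\|,\Lip(\beta),z),
\end{equation*}
so (\ref{metrical-eq}) holds again. This gives density, and agreement with \cite{Ldm}.

In Theorem (\ref{metric-thm}), the tunnel proving finiteness is built in the same way for the second algebras, and its ball $K_\bA\times K_\bB$ satisfies (\ref{metrical-eq}). When the distance is zero, the ultrafilter construction gives a full quantum isometry of the second algebras. By (\ref{metrical-eq}), tame sequences in these algebras send tame sequences of vectors to tame sequences, so $\Phi$ intertwines the actions.

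The weak bundle $\bA_\infty$ of Example (\ref{counter-ex}), with $\C$ acting by scalars, shows that the subclass is proper. Forgetting the second action does not increase distances, so Proposition (\ref{criterion-prop}) applies to limits. Finally, if all the bases are $\C$, Lemma (\ref{extent-lemma}) shows that every Lipschitz element of the base of the limit is a scalar. A weak bundle over $\C$ is a bundle, which proves the last claim.
\end{proof}

\end{document}
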